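\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Stability thresholds of high-charge vortex solitons in nonlocal nonlinear media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear stability of vortex solitons of large topological charge $m$ in a self-focusing medium with a Gaussian nonlocal response. We prove that stabilization is governed by two different critical powers, and find the sharp asymptotics of both. The fast azimuthal instability ends at the power $N\simeq\mathcal N_*m^2$, where the constant $59.5<\mathcal N_*<61.1$ is determined by an explicit dispersion relation. Above it, all growth rates are at most $e^{-\sqrt m}$. Complete stabilization occurs only at $N\simeq\pi m^4/16$. Between these powers, stability and instability alternate a number of times that grows without bound with $m$. Above a fixed multiple of $m^2$, the instability windows have total width at most $e^{-\sqrt m}$.
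\end{abstract}

\maketitle

\section{Introduction}

A vortex soliton is a self-trapped ring of light whose phase changes by $2\pi m$ around the axis. In a local self-focusing medium the ring usually breaks into filaments. A nonlocal response averages out azimuthal modulations and can prevent the breakup, and vortex rings have been observed in a thermal medium \cite{Rotschild}.

Which charges can be stabilized depends on the response kernel \cite{Skupin,Malomed}. Computations give only $m=1$ for the Helmholtz response \cite{YZK}, and $m\le2$ for a thermal medium of circular cross section \cite{Kartashov}. For the Gaussian kernel, Briedis \emph{et al.} \cite{Briedis} simulated robust multicharge vortices. Yakimenko, Lashkin, and Prikhodko \cite{YLP}, whose work is the closest to the present one, solved the linearized problem numerically for $m\le5$. They concluded that a vortex becomes stable once its power exceeds a critical value.

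The usual explanation is that a powerful beam moves in an almost fixed parabolic waveguide \cite{Snyder,Briedis,Skupin}. For an exactly parabolic kernel, stable excited states are known rigorously \cite{Maeda}. But the levels of a parabolic waveguide are resonant, so small corrections to it decide the stability. We know of no published proof of vortex stability for the Gaussian kernel, and of no published law for the growth of the threshold with the charge.

Our purpose is to settle both questions for all sufficiently large $m$. We find that the picture of a single critical power fails. One sharp threshold, of order $m^2$, ends the fast breakup. A second one, of order $m^4$, ends a sequence of narrow instability windows.

Several ideas used below are known. Large-charge vortices were treated as thin rings, in order to show instability, in Refs.~\cite{Mizumachi,Dmitriev}. Our quartic dispersion relation is of the kind Maxwell derived for a rotating ring of particles \cite{Maxwell}. Windows caused by collisions of modes of opposite Krein signature were computed for trapped condensates in Ref.~\cite{Pu}. We follow such collisions through eigenvalue curves, as in Ref.~\cite{Kollar}. We also use Martin's theorem on the concavity of energy levels in the angular momentum \cite{Martin}, which we reprove in the form needed.

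Section~\ref{sec2} describes the model and states the results. The first threshold is derived in Sec.~\ref{sec3} and the second in Sec.~\ref{sec4}. Section~\ref{sec5} contains the conclusions.

\section{Basic equations}\label{sec2}

With lengths measured in units of the response width, the model of Ref.~\cite{YLP} reads
\begin{equation}
i\Psi_z+\Delta_\perp\Psi+\Theta\Psi=0,\qquad
\Theta=\frac1\pi\int e^{-|\mathbf r-\mathbf r_1|^2}|\Psi(\mathbf r_1)|^2d^2\mathbf r_1 .
\end{equation}
It conserves the power $N=\int|\Psi|^2d^2\mathbf r$ and the Hamiltonian $\mathcal H=\int(|\nabla_\perp\Psi|^2-\frac12\Theta|\Psi|^2)d^2\mathbf r$. We put
\[
P=p^2=N/\pi,\qquad \Psi=\sqrt{N/2\pi}\;u(r)e^{im\varphi+i\Lambda z},\qquad \|u\|=1 .
\]
Norms and scalar products $(\cdot,\cdot)$ refer to $L^2(r\,dr)$, and $\langle f\rangle=(u,fu)$. The letters $c,C$ denote positive constants independent of $m$, $N$ and the azimuthal number $L$.

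By a \emph{vortex} we mean any minimizer $u\ge0$ of $\mathcal H$ at given $m$ and $N$. One exists whenever the infimum is negative, as it will be below. Indeed, the potential energy is weakly continuous by the compact radial embedding $H^1\subset L^4$, and scaling the amplitude excludes a loss of power.

The azimuthal harmonics of $e^{-|\mathbf r-\mathbf r'|^2}$ are
\[
G_L(r,r')=e^{-r^2-r'^2}I_L(2rr')=\Phi_L(r)\cdot\Phi_L(r'),
\]
where $I_L$ is the modified Bessel function and the vector $\Phi_L$ has components $e^{-r^2}r^{L+2k}/\sqrt{k!(k+L)!}$, $k\ge0$. Define
\[
V(r)=\langle G_0(r,\cdot)\rangle,\qquad
A_\ell=-\partial_r^2-r^{-1}\partial_r+\ell^2r^{-2}+\Lambda-PV .
\]
The operator $A_\ell$ has simple levels $e_{\ell,0}<e_{\ell,1}<\dots$ below the continuum $[\Lambda,\infty)$. The vortex satisfies $A_mu=0$ and $u>0$, so $e_{m,0}=0$.

We perturb $u$ by $\varepsilon_+e^{iL\varphi-i\omega z}+\varepsilon_-^*e^{-iL\varphi+i\omega^*z}$, with $L\ge0$. Linearization gives
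\begin{equation}\label{M}
M(\omega)\vec\varepsilon=0,\qquad
M(\omega)=\begin{pmatrix}A_{m+L}-K_L-\omega&-K_L\\-K_L&A_{m-L}-K_L+\omega\end{pmatrix},
\end{equation}
where $K_L\ge0$ is the compact operator with kernel $Pu(r)G_L(r,r')u(r')$. Apart from the real rays $|\omega|\ge\Lambda$, the spectrum consists of isolated eigenvalues. Let $\gamma$ be the supremum of $|{\rm Im}\,\omega|$ over all eigenvalues and all $L$. The vortex is \emph{stable} if $\gamma=0$.

\medskip
\noindent\textbf{Theorem.} \emph{There are absolute constants $\mathcal N_*\in(59.5,61.1)$ and $\mathcal N_0$ with the following property. Fix $\delta>0$ and an integer $j\ge1$. For all sufficiently large $m$, vortices exist for all $N\ge\delta m^2$, and:}
\begin{itemize}
\item[(i)] \emph{$\gamma\ge c(\delta)m$ for $\delta m^2\le N\le(\mathcal N_*-\delta)m^2$;}
\item[(ii)] \emph{$\gamma\le e^{-\sqrt m}$ for all $N\ge(\mathcal N_*+\delta)m^2$;}
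\item[(iii)] \emph{$\gamma=0$ for all $N\ge(\pi/16+\delta)m^4$;}
\item[(iv)] \emph{for $N\ge\mathcal N_0m^2$ the vortex is unique, and $\gamma=0$ outside a set of powers of measure at most $e^{-\sqrt m}$;}
\item[(v)] \emph{the mode $L=m+j$ is unstable on a nonempty open interval of powers contained in $|N/m^4-\pi/(16j^2)|<\delta$.}
\end{itemize}

We shall use two stability tests. Let $\sigma={\rm diag}(1,-1)$. An eigenvector with nonreal $\omega$ has $(\vec\varepsilon,\sigma\vec\varepsilon)=0$, that is, $\|\varepsilon_+\|=\|\varepsilon_-\|$. Equation (\ref{M}) then gives ${\rm dist}(\pm\omega,{\rm spec}\,A_{m\pm L})\le2\|K_L\|$. Hence instability requires
\begin{equation}\label{test1}
|{\rm Im}\,\omega|\le2\|K_L\|,\qquad |e_++e_-|\le4\|K_L\|\quad\text{for some }e_\pm\in{\rm spec}\,A_{m\pm L}.
\end{equation}

For real $\omega$, let $\mu_1(\omega)\le\mu_2(\omega)$ be the first two min-max values of $M(\omega)$. Suppose that $\vec\varepsilon_1$ is an eigenvector with real eigenvalue $\omega_1$, and that for some real $\omega'$
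\begin{equation}\label{test2a}
\mu_2(\omega')>0,\qquad(\omega_1-\omega')(\vec\varepsilon_1,\sigma\vec\varepsilon_1)\le0 .
\end{equation}
Then the mode $L$ is stable. Indeed, an eigenvector $\vec\varepsilon$ with nonreal eigenvalue is orthogonal to itself and to $\vec\varepsilon_1$ in both forms $\sigma$ and $M(0)$. Thus $M(\omega')\le0$ on the span of $\vec\varepsilon$ and $\vec\varepsilon_1$, contradicting $\mu_2(\omega')>0$.

In particular, the mode is stable if
\begin{equation}\label{test2}
\mu_2(\omega_\pm)>0\quad\text{and}\quad\mu_2(\omega_0)\le0\qquad\text{for some }\omega_-<\omega_0<\omega_+ .
\end{equation}
In this case $\mu_2$ vanishes at some $\omega_1\in(\omega_-,\omega_+)$. This point is an eigenvalue, because $\Lambda-|\omega_\pm|\ge\mu_2(\omega_\pm)>0$. One of the choices $\omega'=\omega_\pm$ then satisfies (\ref{test2a}).

\section{Fast azimuthal instability}\label{sec3}

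A high-charge vortex is a thin ring. We first study a quartic polynomial, and then show that it governs the modes of this ring with $L\ll\sqrt m$.

\subsection{Dispersion relation}\label{disp}

For $s>0$, with all Bessel functions taken at $s$, put $\mathcal I=I_0-I_1$, $v=I_1/(s\mathcal I)$, and
\begin{gather}
a_\infty=2s(1-v),\qquad b_L=\frac{L^2I_L}{s\mathcal I},\qquad c_L=\frac{L(I_L'-I_L)}{\mathcal I},\qquad a_L=a_\infty+b_L-\frac{2sc_L}{L},\nonumber\\
D_L(\nu)=(\nu^2+a_L)(\nu^2+b_L)-(2\nu+c_L)^2,\qquad L\ge1 .\label{D}
\end{gather}
These coefficients are continuous up to $s=0$. Let $r_0^2=s/2$ and $h=2e^s/(s\mathcal I)$. Differentiating $G_L$ and using Bessel's equation gives, at $r=r_0$,
\begin{equation}\label{gram}
b_L=\tfrac h2L^2|\Phi_L|^2,\qquad c_L=\tfrac h2Lr_0\,\Phi_L\cdot\Phi_L',\qquad a_L-a_\infty=\tfrac h2r_0^2|\Phi_L'|^2 .
\end{equation}
In particular, $a_Lb_L\ge c_L^2$ when $a_\infty\ge0$.

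The Bessel recurrences give $a_1=b_1=1-c_1=v$ and
\begin{gather}
b_2=4v-4(2v-1)/s,\qquad c_2=4v-2-b_2,\qquad v'=b_2/4+v(1-v),\label{ric}\\
Y\equiv\tfrac12(a_2+b_2)+c_2-1=2s-sv-1,\qquad a_2b_2-(1-c_2)^2=2b_2Y-(4v-3)^2 .\label{Y}
\end{gather}
From the power series of $I_0$ and $I_1$,
\[
v(0)=\tfrac12,\qquad v(0.78)=0.7307\ldots,\qquad v(0.8)=0.7375\ldots,\qquad v(1.55)=1.0017\ldots
\]
By (\ref{ric}), $v'>0$ wherever $v\le1$. So $v$ crosses $1$ exactly once, at some $s_\infty\in(0.8,1.55)$.

We relate $s$ to the power by
\begin{equation}\label{Ns}
N=\mathcal N(s)m^2,\qquad\mathcal N(s)=\frac{4\pi e^s}{s^2\mathcal I},
\end{equation}
so that $h=Pr_0^2/m^2$. The function $\mathcal N$ decreases strictly from $\infty$ to $0$, because $-s\mathcal N'/\mathcal N=sv-2s+2>0$. For $s\le2$ this inequality follows from the listed values of $v$. At a first zero $s>2$, Eq.~(\ref{ric}) would give $(sv-2s+2)'=1-2/s>0$, which is impossible.

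We now locate the roots of $D_L$ in three ranges of $s$.

\emph{The range $s>s_\infty$.} Here $a_\infty<0$. As $L\to\infty$ we have $b_L\to0$ and $c_L=O(b_L)$, so
\[
D_L(\sqrt{b_L}\,\nu)/b_L\to(a_\infty-4)\nu^2+a_\infty .
\]
The limit has nonreal zeros. Hence so does $D_L$ for large $L$.

\emph{The range $0.8\le s\le s_\infty$.} We claim that $v<0.45+0.36s$. This holds at $s=0.8$, and on that line Eq.~(\ref{ric}) gives
\[
v'-0.36=0.08(1.25-s)/s-[0.1+0.36(1.25-s)]^2<0 ,
\]
so the line cannot be reached. With $\zeta=s-0.8\le0.75$ it follows that
\[
b_2\ge0.57+0.8\zeta,\qquad Y\ge0.009+0.7\zeta,\qquad -0.05\le4v-3\le1.44\zeta .
\]
Therefore $2b_2Y\ge0.01+2.2\zeta^2>(4v-3)^2$, and (\ref{Y}) gives $\sqrt{a_2b_2}+c_2>1$. Consequently
\[
Z(\nu,s)\equiv\sqrt{(\nu^2+a_2)(\nu^2+b_2)}+2\nu+c_2\ge(\nu+1)^2+\sqrt{a_2b_2}+c_2-1>0 .
\]

For all $s\le s_\infty$ and $\nu<0$, the sign of $D_2$ is that of $Z$, since $a_2b_2\ge c_2^2$. The roots of $D_2$ sum to zero, and they do not all vanish because $c_2>0$. Thus $D_2$ has a nonreal root whenever $Z>0$ on $\nu<0$.

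\emph{The range $s\le0.8$.} Here $\mathcal I'=-(1-v)\mathcal I<0$. The series of $I_L/s$ and $I_2'-I_2$ then show that $b_L$ and $c_2$ increase with $s$. So does $a_2$. To see this, write
\[
2\mathcal Ia_2=\sum_{k\ge0}\frac{s^{2k+1}}{4^kk!(k+1)!}\Big[8k+2-4s+\frac{2+2s}{k+2}\Big].
\]
Every term with $k\ge1$ increases. The derivative of the first three terms is at least $3-6s+4s^2-\frac53s^3+0.39s^4$, a decreasing function that exceeds $0.06$ at $s=0.8$.

Hence $Z$ increases strictly with $s$. We have $Z(\nu,0.8)>0$, whereas $Z(-1,0.78)\le Y(0.78)<0$. So there is a unique $s_*\in(0.78,0.8)$ such that
\begin{equation}\label{star}
\min_{\nu\le0}Z(\nu,s_*)=0,\qquad\text{and we define}\quad\mathcal N_*=\mathcal N(s_*) .
\end{equation}
Evaluating (\ref{Ns}) at $0.8$ and $0.78$ gives $59.5<\mathcal N_*<61.1$. The minimum is attained at some $\nu_*\in(-2,0)$, since $Z>\nu^2+2\nu$. Altogether, \emph{for every $s>s_*$ some $D_L$ has a nonreal root}.

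For $0\le s<s_*$ we have instead
\begin{equation}\label{signs}
D_L(1)<0\ \ (L\ge1),\qquad D_2(\nu_*)<0,\qquad D_L(-1)<0\ \ (L\ge3),
\end{equation}
uniformly in $L$ and for $s$ bounded away from $s_*$. For $L=1$, $D_1(1)=8(v-1)$. For $L=2$, use $Z(\nu_*,s)<0$, $c_2\ge0$ and $a_2,b_2<0.7$. For $L\ge3$, the identity $I_L'=I_{L+1}+LI_L/s$ and the bound $I_{L+1}\le sI_L/(2L+2)$ give $0\le c_L\le b_L\le b_3(0.8)<0.175$. Thus
\[
\tfrac12(a_L+b_L)+c_L\le s/2+2b_L<\tfrac34,
\]
which implies $D_L(\pm1)<-\frac14$.

\subsection{Stationary vortices}

Fix $s_0$. The following estimates are uniform for $0<s\le s_0$, and $o(1)$ refers to $m\to\infty$. Note that $s$ is comparable to $m/p$, and that $hr_0^2$ is bounded above and below.

Put $\varrho=r/r_0$ and $\Gamma(\varrho,\varrho')=h[1-G_0(r,r')]$. As $s\to0$, $\Gamma$ tends to $\varrho^2+\varrho'^2$. The Cauchy--Schwarz inequality for $\Phi_0$ gives
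\begin{equation}\label{CS}
2\Gamma(\varrho,\varrho')\ge\Gamma(\varrho,\varrho)+\Gamma(\varrho',\varrho').
\end{equation}
It follows that
\[
\frac{r_0^2\mathcal H}{m^2N}+\frac h2=\frac{r_0^2}{m^2}\|u'\|^2+\langle\varrho^{-2}\rangle+\tfrac12\langle\langle\Gamma\rangle\rangle\ge\langle F\rangle,
\qquad F=\varrho^{-2}+\tfrac12\Gamma(\varrho,\varrho).
\]
Here $F'=2\varrho^{-3}[\mathcal N(s)/\mathcal N(s\varrho^2)-1]$. Therefore $F-F(1)\ge c(1-1/\varrho)^2$, and $F-F(1)\ge cF$ outside $[\frac12,2]$.

A trial ring of relative width $m^{-1/2}$ gives the value $F(1)+O(1/m)$, which is below $F(\infty)=h/2$. So vortices exist, and each satisfies $\langle F-F(1)\rangle\le C/m$. Thus the power concentrates at $\varrho=1$, and the region outside $[\frac12,2]$ contributes $o(1)$ to $\langle F\rangle$.

Up to an additive constant, the potential of $A_m$ is $m^2U/r_0^2$, where $U=\varrho^{-2}+\langle\Gamma(\varrho,\cdot)\rangle$. For $\varrho\le2$ we have $\Gamma(\varrho,\varrho')\le CF(\varrho')$, and the $\varrho$-derivatives of $\Gamma$ are bounded. Hence $U-U_0\to0$ in $C^3[\frac12,2]$, where $U_0=\varrho^{-2}+\Gamma(\varrho,1)$. By (\ref{CS}),
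\[
U_0-U_0(1)\ge F-F(1),\qquad U-U(1)\ge F-F(1)-o(1)
\]
everywhere. So $U$ has a unique minimum, at a radius $R=r_0[1+o(1)]$, and
\begin{equation}\label{well}
U-\min U\ge c(1-R/r)^2,\qquad\kappa^2\equiv2U_0''(1)=16-4a_\infty\ge c .
\end{equation}

Introduce
\[
H=R^2A_m/m,\qquad x=\sqrt m\,(r/R-1),\qquad w=\sqrt m\,(1-R/r).
\]
We use the standard theory of a single nondegenerate semiclassical well \cite{Simon,Helffer}, with small parameter $1/m$. Any fixed number of low levels and rescaled eigenfunctions converge to those of the tangent oscillator, here $-\partial_x^2+\kappa^2x^2/4$, and eigenfunctions decay exponentially in the Agmon distance. The constants depend only on (\ref{well}) and on the $C^3$ bound.

Thus the first levels of $H$ are $0$, $\kappa+o(1)$ and $2\kappa+o(1)$. If $u_1$ is the normalized first excited state, then
\begin{equation}\label{harm}
\|xu-\kappa^{-1/2}u_1\|=o(1),\qquad\langle x^4\rangle\le C,\qquad\langle e^{cmr/R}\rangle\le e^{Cm},\qquad w^2\le C(H+1).
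\end{equation}
Finally, $\langle(1-r_0/r)^2\rangle$ and $\langle(1-R/r)^2\rangle$ are both $O(1/m)$, so $R=r_0[1+O(m^{-1/2})]$.

\subsection{Concavity of the levels}

We show that for $s\le0.8$ and large $m$
\begin{equation}\label{conc}
e_{m+L,0}+e_{m-L,0}\le0,\qquad1\le L\le m .
\end{equation}
Since $K_L\ge0$, testing $M$ on the two ground states then gives
\begin{equation}\label{om0}
\mu_2(\omega_0)\le0\quad\text{at}\quad\omega_0=e_{m+L,0}.
\end{equation}
An exact inequality is needed here, because the margin vanishes in the parabolic limit.

From now on we regard $V$ as a function of $t=r^2$, and primes on $V$ denote $t$-derivatives. With $\pi_k=e^{-t}t^k/k!$ and $\rho(t)=u^2/2$,
\begin{equation}\label{poisson}
V=\sum_{k\ge0}n_k\pi_k(t),\qquad n_k=\int\pi_k\rho\,dt,\qquad
V''=\sum_{k\ge0}\pi_k(t)\int\pi_{k+2}''\,\rho\,dt' .
\end{equation}

\emph{The potential $V$ is convex in $t$.} Let $t_1$ correspond to a large fixed value of $x$. By (\ref{well}), $4(tu_t)_t=(m^2/t+\Lambda-PV)u>0$ for $t\ge t_1$. As $u$ decays, both $u$ and $\rho$ are decreasing and convex there.

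Write $\rho=\rho_1+\rho_2$, where $\rho_2$ equals $\rho$ for $t\ge\frac12$ and continues along the tangent line for $t<\frac12$. Then $\int\pi_{k+2}''\rho_2=\int\pi_{k+2}\rho_2''\ge0$. Also $\rho_1\ge0$ on $[t_1,\frac12]$, and $\rho_1\ge-\rho_2$ everywhere. Since $R^2\le0.4+o(1)$, the integral of $\rho$ over $[0.45,0.5]$ is $o(1)$. Hence $\rho_2=o(1)$ on $[0,\frac12]$, while $\int_{t_1}^{1/2}\rho_1\ge c$.

On $[0,\frac12]$ the function
\[
\pi_{k+2}''=\pi_k\Big[1-\frac{2t}{k+1}+\frac{t^2}{(k+1)(k+2)}\Big]
\]
lies between $t^k/(14\,k!)$ and $t^k/k!$. So $\int\pi''_{k+2}\rho_1\ge[c/14-o(1)]\,t_1^k/k!>0$ for all $k$. Thus $V''>0$, and $V$ decreases to zero.

\emph{Martin's argument \cite{Martin}.} Put $u=t^{m/2}\chi(t)$ and $q=-\chi'/\chi$. The function $t^{m+1}\chi'$ vanishes at $0$ and at $\infty$. Its derivative $t^m(\Lambda-PV)\chi/4$ changes sign once, from minus to plus. Hence $q\ge0$. Moreover,
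\[
4t(q'-q^2)+4(m+1)q=PV-\Lambda .
\]
At infinity $q=O(t^{-1/2})$, so $q'\to0$. Differentiating twice,
\[
4tq'''+(4m+12-8tq)q''-8q'(2q+tq')=PV''>0 .
\]
At a positive maximum of $q'$ on $[0,\infty)$ the left side would be negative. So $q$ is nonincreasing.

Now $A_\ell(t^{\ell/2}\chi)=4(\ell-m)q\,t^{\ell/2}\chi$. Therefore $e_{\ell,0}\le4(\ell-m)\bar q_\ell$ for $\ell\ge0$, where $\bar q_\ell$ is the mean of $q$ with weight $t^\ell\chi^2$. By Chebyshev's integral inequality, $\bar q_\ell$ is nonincreasing in $\ell$. Adding the bounds for $\ell=m\pm L$ proves (\ref{conc}).

\subsection{Linear stability analysis}

Let $L\ge1$, with $\eta=L/\sqrt m$ small. Put $\varepsilon_\pm=(f\pm g)/\sqrt2$ and $\omega=2m(L+\nu)/R^2$. On the pair $(f,g)$ the operator $R^2M/m$ is exactly
\[
\begin{pmatrix}B-2R^2K_L/m&-2\nu-4\eta y\\-2\nu-4\eta y&B\end{pmatrix},
\qquad B=H+\eta^2\frac{R^2}{r^2},\qquad y=w-\frac{w^2}{2\sqrt m}.
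\]
We use the weighted coordinates
\[
f=\eta\alpha u+\sqrt\kappa\,\xi u_1+f_2,\qquad g=\eta^{-1}\beta u+g_1u_1+g_2,\qquad f_2,g_2\perp u,u_1 .
\]
Errors are measured relative to $|\alpha|^2+|\beta|^2+|\xi|^2+|g_1|^2+(f_2,Hf_2)+(g_2,Hg_2)$.

By (\ref{harm}), $|y|$ and $R^2/r^2$ are bounded by $C(H+1)$, and $\langle R^2/r^2\rangle\to1$. Since $y-x=-w(x+w/2)/\sqrt m$, both $(xu,f)$ and $(yu,f)$ equal $\xi+o(1)$.

The functions $G_L$ are Fourier coefficients of a smooth kernel with bounded derivatives. Hence $|\Phi_L''|\le C$ everywhere, and $L|\Phi_L'|\le C$ for bounded $r$. Using also $\Phi_L(0)=0$ and $hR^2\le C$, Taylor's formula about $R$ gives
\[
\sqrt{mh}\int\Phi_L\,uf\,r\,dr=\sqrt h\,\big[L\alpha\Phi_L(r_0)+r_0\xi\Phi_L'(r_0)\big]+o(1).
\]
So the quadratic form of $R^2M/m$ equals
\begin{multline}\label{form}
|\beta|^2+\kappa|g_1|^2+\kappa^2|\xi|^2-8\,{\rm Re}\,\beta^*\xi-2h|L\alpha\Phi_L+r_0\xi\Phi_L'|^2\\
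+(f_2,Hf_2)+(g_2,Hg_2)-4\nu\,{\rm Re}\big[\beta^*\alpha+\sqrt\kappa\,g_1^*\xi+(f_2,g_2)\big]
\end{multline}
with error $o(1)+O(\eta)$, uniformly in $L$, in $s$, and in bounded complex $\nu$.

The block of (\ref{form}) acting on $(\beta,g_1,f_2,g_2)$ is positive for real $|\nu|<\kappa$ and invertible for nonreal $\nu$, uniformly on compact sets. We eliminate it and use (\ref{gram}) and (\ref{well}). The Schur complement on $(\alpha,\xi)$ is
\begin{equation}\label{schur}
-4\begin{pmatrix}\nu^2+b_L&2\nu+c_L\\2\nu+c_L&\nu^2+a_L\end{pmatrix}+o(1)+O(\eta).
\end{equation}
It is analytic in $\nu$, with determinant $16D_L(\nu)+o(1)+O(\eta)$.

For $s>s_*$, fix an $L$ for which $D_L$ has a nonreal root. Rouch\'e's theorem gives an eigenvalue near that root, with $|{\rm Im}\,\omega|\ge cm$. The same $L$ works in a neighborhood of $s$, so compactness proves (i).

Now let $s<s_*$ be bounded away from $s_*$. Then $\kappa>3$. Take a sufficiently small $\eta_0>0$ and let $L\le L_0=\lfloor\eta_0\sqrt m\rfloor$. At each point $\nu$ listed in (\ref{signs}), the matrix (\ref{schur}) has one positive eigenvalue. So $M$ is positive definite on a subspace of codimension one, and $\mu_2>0$ there. We distinguish four cases.

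\emph{Modes $2\le L\le L_0$.} The point $\omega_0$ of (\ref{om0}) corresponds to $2\nu=\inf{\rm spec}(B-4\eta y)=O(\eta)$. It lies between the two points in (\ref{signs}), so (\ref{test2}) gives stability.

\emph{The mode $L=1$.} Translation invariance provides the eigenvector $\varepsilon_\pm=u'\mp mu/r$ at $\omega=0$. It has $\|\varepsilon_+\|^2-\|\varepsilon_-\|^2=-4m\int uu'\,dr=0$. So (\ref{test2a}) holds at $\nu=1$.

\emph{The mode $L=0$.} Here $(A_m-2K_0)f=\omega g$ and $A_mg=\omega f$. If $\omega\ne0$, then $f\perp u$, $f\neq0$, and $(f,(A_m-2K_0)f)=\omega^2(f,A_m^{-1}f)$. The left side is nonnegative because $u$ is a minimizer. Hence $\omega$ is real.

\emph{Modes $L>L_0$.} We have $G_L(r,r)\le G_{L_0}(r,r)\le r^{2L_0}/L_0!$. By (\ref{harm}), $\langle r^{2m}\rangle\le(CR)^{2m}$. Using H\"older's inequality and $PR^4\le Cm^2$, we obtain
\begin{equation}\label{small}
\|K_L\|\le{\rm tr}\,K_L=P\langle G_L(r,r)\rangle\le\frac{m^2C^{L_0}}{L_0!}\le\tfrac14e^{-2\sqrt m}.
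\end{equation}
Together with (\ref{test1}), this proves (ii).

\section{Resonant instability windows}\label{sec4}

Above the first threshold only the weakly coupled modes $L>L_0$ can grow. By (\ref{test1}), growth requires a near resonance, so we study the sums
\[
S_L^{jk}=e_{m+L,j}+e_{m-L,k}.
\]
Throughout this section $s\le s_1$, where $s_1$ is a small absolute constant, and we set $\mathcal N_0=\mathcal N(s_1)$. The constants $c,C$ do not depend on $s_1$.

In (\ref{poisson}) we have $\sum n_k=1$ and $\sum kn_k=\langle t\rangle=O(s)$. Also $\pi_k'=\pi_{k-1}-\pi_k$ and $t\pi_k'=k\pi_k-(k+1)\pi_{k+1}$. Hence, uniformly on $t\ge0$ and with two derivatives,
\begin{equation}\label{Vexp}
V=e^{-t}+O(s),\qquad tV'=-te^{-t}+O(s).
\end{equation}
The definition of $R$ gives $-PV'(R^2)=\Omega^2$, where $\Omega=m/R^2=p[1+O(s)]$.

\subsection{Level crossings}

Put $T=\Omega t$. Expanding about the ring $T=m$, we find for $T\le9m$
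\begin{equation}\label{taylor}
-PV={\rm const}+\Omega T-\tfrac12(T-m)^2[1+O(s)].
\end{equation}
Let $0\le\ell\le3m$ and $(\ell-m)^2\le C_1p$, with $C_1$ fixed. The shifted oscillator
\[
\mathcal O_\ell=-\partial_r^2-r^{-1}\partial_r+\Omega X,\qquad X=(T-\ell)^2/T,
\]
has levels $2\Omega(2k+1)$ and satisfies $\mathcal O_\ell\ge\Omega X$. On $T\le9m$, the last term of (\ref{taylor}) differs from $-\frac12(\ell-m)^2$ by at most
\[
C\sqrt{mp}\,(1+X)\le C\sqrt s\,(\Omega+\mathcal O_\ell).
\]

The outer region is harmless. Omitting the constant in (\ref{taylor}), the first two levels are below $7\Omega m$. For $T\ge8m$ both $-PV$ and $\Omega T$ exceed $7.5\,\Omega m$, by monotonicity. Take a quadratic partition of unity with transition on $8m\le T\le9m$. The IMS localization formula shows that the first two levels of either operator agree with its Dirichlet levels on $T\le9m$ up to $O(\Omega/m)$.

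The min-max principle and $e_{m,0}=0$ now give, for $k=0,1$,
\begin{equation}
e_{\ell,k}=2\Omega(2k+\ell-m)-\tfrac12(\ell-m)^2+O(\epsilon p),\qquad\epsilon=\sqrt s+1/m .
\end{equation}
Consequently, whenever $L^2\le C_1p$,
\begin{align}
S_L^{10},\,S_L^{01}&=4p-L^2+O(\epsilon p)&&(L\le m),\label{S1}\\
S_L^{00}&=4jp-m^2+O(\epsilon p)&&(L=m+j,\ j\ge1\text{ fixed}).\label{S2}
\end{align}

A mode with $L_0<L\le m$ is stable if both sums in (\ref{S1}) exceed $4\|K_L\|$. To see this, take
\[
\omega_+=-e_{m-L,0}+\tfrac12S_L^{10},\qquad\omega_-=e_{m+L,0}-\tfrac12S_L^{01}.
\]
Then $\omega_-<\omega_0<\omega_+$ by (\ref{conc}). Without $K_L$, the values $\mu_2(\omega_\pm)$ would be $\frac12S_L^{10}$ and $\frac12S_L^{01}$, and $K_L$ changes them by at most $2\|K_L\|$. So (\ref{test2}) applies.

Suppose $N\ge(\pi/16+\delta)m^4$. Then $4p-m^2\ge cp$ and $\epsilon\to0$, so all modes with $L\le m$ are stable. For $L>m$, monotonicity of $A_\ell$ in $|\ell|$ gives $e_++e_-\ge S^{00}_{m+1}\ge cp$, and (\ref{test1}) excludes growth. This proves (iii).

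\subsection{Total width of the windows}

We first control the dependence of the vortex on the power. Let $u,\tilde u$ be vortices at $P,\tilde P$, with $|\tilde P-P|\le P/m$. Put $\Sigma=\sum_k|\tilde n_k-n_k|$. The spectral gap of $A_m$ is at least $cp$, so
\[
cp\|\tilde u-u\|^2\le(\tilde u,A_m\tilde u)+(u,\tilde A_mu)=\int(\tilde P\tilde V-PV)(\tilde u^2-u^2)\,r\,dr .
\]
We may subtract from $\tilde P\tilde V-PV$ its value at $t=R^2$. Its Lipschitz constant in $t$ is at most $C(|\tilde P-P|+P\Sigma)$. By (\ref{harm}) and the estimate for $R$ that follows it, $\|(t-R^2)(u+\tilde u)\|\le C\sqrt m/p$. Using also $\sum|\pi_k'|\le2$, we get
\[
\|\tilde u-u\|\le C\sqrt m\,\Big(\frac{|\tilde P-P|}P+\Sigma\Big),\qquad\Sigma\le\frac{C\sqrt m}p\|\tilde u-u\| .
\]
For small $s_1$ this yields $\Sigma\le Cs|\tilde P-P|/P$. So the vortex is unique and locally Lipschitz in $P$. Moreover, for almost all $P$,
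\[
W\equiv\partial_P(PV)=e^{-t}+O(s)
\]
with two $t$-derivatives.

By (iii) we may assume $p\le m^2$. By (\ref{S1}), all modes with $L\le\sqrt p$ are stable. It remains to treat $L>\sqrt p$.

Denote averages in a bound state of $A_\ell$ with level $e$ by $\langle\cdot\rangle_e$. The Hellmann--Feynman and virial theorems give
\begin{equation}\label{vir}
\partial_P(e-\Lambda)=-\langle W\rangle_e,\qquad e-\Lambda=-P\langle V+tV'\rangle_e,\qquad\langle\ell^2/t+PtV'\rangle_e\le0 .
\end{equation}

\emph{Number of resonances.} Applied to $u$, Eq.~(\ref{vir}) shows that $\Lambda=P[1+O(s)]$, so $A_\ell\ge-CsP$. Two spectral points with $|e_++e_-|\le1$ are therefore discrete levels below $P/4$. For $r\ge1$ we have $\Lambda-PV\ge P/2$. Neumann bracketing on the unit disk then bounds the total number of levels below $P/4$, over all $\ell$, by $CP\le Cm^4$. The levels increase with both indices, so only triples with $L,j,k\le Cm^4$ can resonate.

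\emph{Speed of crossing.} Choose constants $\theta$ and $\theta_0$ so that
\[
Q(t)=\theta(V+tV')-W+\theta_0
\]
has a double zero at $t=R^2$. By (\ref{Vexp}), $\theta=\frac12+O(s)$ and $Q=\frac12[1-(1+t)e^{-t}]+O(s)$ with two derivatives. Hence
\[
c\tau^2\le Q\le C(t-R^2)^2,\qquad\tau=\min(|t-R^2|,1).
\]
For $S=S_L^{jk}=e_++e_--2e_{m,0}$, Eqs.~(\ref{vir}) and (\ref{harm}) give
\[
P\partial_PS-\theta S=P\big[\langle Q\rangle_{e_+}+\langle Q\rangle_{e_-}-2\langle Q\rangle\big]\ge cP\langle\tau\rangle_{e_+}^2-Cm .
\]

The upper state cannot sit on the ring. Indeed, since $\sqrt p\le m$ and $PR^2V'(R^2)=-m^2/R^2$,
\[
\frac{(m+L)^2}t+PtV'\ge\frac{(m+\sqrt p)^2}t+PtV'\ge2\Omega\sqrt p-CP\tau .
\]
The last relation in (\ref{vir}) thus implies $\langle\tau\rangle_{e_+}\ge c/\sqrt p$. So $P\partial_PS-\theta S\ge cp-Cm$. For small $s_1$ and large $m$ we conclude that $P\partial_PS\ge1$ almost everywhere on the set $|S|\le1$.

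If absent levels are set equal to $\Lambda$, each $S$ is locally Lipschitz in $P$. The set $|S|\le e^{-2\sqrt m}$ is therefore empty or an interval of length at most $2m^4e^{-2\sqrt m}$. By (\ref{test1}) and (\ref{small}), these intervals cover all unstable $P$. Their total length is at most $Cm^{16}e^{-2\sqrt m}$, which proves (iv).

\subsection{Existence of the windows}

It remains to show that the crossings (\ref{S2}) do produce growth, however weak the coupling. Let $L=m+j$. We have
\[
\big|\mu_1(\omega)-\min(e_{m+L,0}-\omega,\;e_{m-L,0}+\omega)\big|\le2\|K_L\| .
\]
Hence
\[
\bar\mu(P)\equiv\max_{\omega\in\mathbb R}\mu_1(\omega)=\tfrac12S_L^{00}+O(\|K_L\|).
\]
This function is continuous, because the vortex depends continuously on $P$. Fix a small $\delta'>0$. By (\ref{S2}), $\bar\mu$ is negative at $p=(1-\delta')m^2/(4j)$ and positive at $p=(1+\delta')m^2/(4j)$.

Let $P_j$ be the supremum of those $P$ in this range for which $\bar\mu<0$. Then $\bar\mu(P_j)=0$. The maximum is attained at some $\omega_j=O(mp)$, far from the continuum $|\omega|\ge\Lambda\simeq p^2$. So zero is an isolated lowest eigenvalue of $M(\omega_j)$.

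This eigenvalue is simple. The kernel of $K_L$ is strictly positive, so if a real vector $(\varepsilon_+,\varepsilon_-)$ takes both signs, replacing it by $(|\varepsilon_+|,|\varepsilon_-|)$ strictly lowers the form of $M$. Every real ground state therefore has one sign. A two-dimensional ground space would contain a vector orthogonal to a strictly positive one, which is impossible.

It follows that, near $(\omega_j,P_j)$, the eigenvalue $\mu_1$ extends analytically to complex $\omega$ and depends continuously on $P$. At $P=P_j$ its zero $\omega_j$ is isolated, since the eigenvalues of (\ref{M}) are isolated. By Hurwitz's theorem, $\mu_1$ has a zero near $\omega_j$ for every $P$ near $P_j$.

Whenever $\bar\mu(P)<0$, this zero cannot be real, and the mode is unstable. Such $P$ form an open set that accumulates at $P_j$. Since $p=m^2/(4j)$ corresponds to $N=\pi m^4/(16j^2)$, this proves (v).

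\section{Summary and Conclusions}\label{sec5}

We have proved that a Gaussian nonlocal medium supports linearly stable vortex solitons of every sufficiently large charge, and that two critical powers control their stability:
\[
N_{\rm fast}=[\mathcal N_*+o(1)]\,m^2,\qquad N_{\rm last}=\Big[\frac\pi{16}+o(1)\Big]m^4 .
\]
At the first, fixed by the quadrupole mode through Eq.~(\ref{star}), the growth rate drops from at least order $m$ to at most $e^{-\sqrt m}$. The second is the supremum of all unstable powers. It reflects a resonance in which two quanta of the ring pass into states of angular momenta $2m+1$ and $-1$.

Windows occur near every power $\pi m^4/(16j^2)$ with fixed $j$, and by part (iv) of the theorem stable powers separate them. So the number of changes of stability tends to infinity with $m$. The single threshold found for low charges in Ref.~\cite{YLP} does not persist at high charge. The windows are so narrow, and their growth so slow, that a simulation would be unlikely to detect them.

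The results concern the spectrum of the linearized problem, and we do not claim nonlinear stability. We have not estimated the constant $\mathcal N_0$ or the charge at which the asymptotic regime begins. Between $\mathcal N_*m^2$ and $\mathcal N_0m^2$ we have bounded the growth rate, but not the measure of the unstable powers.

\end{document}
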